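\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\degen}{\mathrm{degen}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bth}{\boldsymbol{\theta}}

\title{Instance Optimal Sparse Matrix Approximation\\ from Matrix-Vector Products at Every Accuracy}
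\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a matrix $\bv A\in\R^{m\times n}$ can be accessed only through products $\bv A\bv x$ and $\bv A^T\bv x$ (matvec queries), and we want an approximation with a given sparsity pattern $\bv S\in\{0,1\}^{m\times n}$ whose Frobenius norm error is within a factor $1+\epsilon$ of the best possible. Musco and Ramesh recently placed the query complexity of this task between $\Omega(\degen(\bv S))$ and $O(\degen(\bv S)\log(m+n)/\epsilon)$, where $\degen(\bv S)$ is the degeneracy of the pattern.

We determine the complexity up to absolute constants, for \emph{every} pattern and \emph{every} $\epsilon\in(0,1]$. It is
\[
\Theta\Big(\min_{\cX}\Big\{|\cX|+\frac{\degen(\bv S-\cX)}{\epsilon}\Big\}\Big),
\]
where $\cX$ ranges over sets of rows and columns to delete from $\bv S$. The upper bound is attained by a non-adaptive, polynomial time algorithm, and the lower bound applies to all adaptive algorithms. Along the way, we show that $O(\degen(\bv S)/\epsilon)$ i.i.d.\ Gaussian queries always suffice. This answers two questions of Musco and Ramesh: their logarithmic factor can be removed, and their structured query vectors are not needed.
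\end{abstract}

\section{Introduction}
Many matrices in scientific computing are cheap to apply to a vector but expensive to write down. Hessians accessed by automatic differentiation are one example \cite{Pearlmutter}, and inverses accessed by a linear solver are another. This has motivated a broad study of algorithms that build an explicit, structured approximation from few matrix-vector products \cite{AmselAvi,HalikiasTownsend,HMT}.

In this model, an algorithm multiplies an unknown $\bv A\in\R^{m\times n}$, or its transpose, by vectors of its choice. Given a family $\mathcal F\subset\R^{m\times n}$, it must return $\tilde{\bv B}\in\mathcal F$ with
\begin{equation}\label{eq:goal}
\|\bv A-\tilde{\bv B}\|_F\le(1+\epsilon)\cdot\min_{\bv B\in\mathcal F}\|\bv A-\bv B\|_F .
\end{equation}
The cost of the algorithm is the number of products, or ``matvecs'', that it uses.

\subsection{Sparse Matrix Approximation}
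We consider the family of all matrices supported on the ones of a known pattern $\bv S\in\{0,1\}^{m\times n}$. The minimizer in \eqref{eq:goal} is then the entrywise product $\bv S\circ\bv A$. Early work, based on graph coloring and substitution, treats the \emph{recovery} case $\bv A=\bv S\circ\bv A$ \cite{ColemanVerma,CPR}. For general $\bv A$, the best studied pattern is the diagonal, where $O(1/\epsilon)$ matvecs suffice \cite{BKS,DM}.

Amsel et al.\ \cite{AmselChen} show that $O(s/\epsilon)$ Gaussian queries suffice when each row of $\bv S$ has at most $s$ ones, by solving one least squares problem per row. Gallmeier and Otto \cite{GO} extend that method to rows lying in prescribed subspaces. Amsel et al.\ also prove an $\Omega(s/\epsilon)$ lower bound for square patterns of a suitable dimension with $\Theta(s)$ ones in every row and column. For irregular patterns, row sparsity can greatly overestimate the complexity, and so can the alternative bound $O(\sqrt{\nnz(\bv S)/\epsilon})$ (see \cite{AmselAvi,MR}).

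The closest work to ours is that of Musco and Ramesh \cite{MR}, who identify the \emph{degeneracy} of $\bv S$ as the key parameter. This is the least integer $\degen(\bv S)=d\ge0$ for which repeatedly deleting rows and columns with at most $d$ ones deletes everything. They prove that recovery takes between $\degen(\bv S)$ and $2\,\degen(\bv S)$ matvecs. Their main theorem achieves \eqref{eq:goal} with probability $1-\delta$ using
\[
O\Big(\frac{\degen(\bv S)}{\epsilon\delta}\cdot\log(m+n)\Big)
\]
matvecs, and they note that $1/\delta$ can be improved to $\log(1/\delta)$. The factor $\log(m+n)$ arises because each round of deletions uses new Gaussian queries, with some coordinates masked to zero. They ask whether this factor can be removed, and whether plain Gaussian queries suffice. They also observe that the factor $1/\epsilon$ is necessary for some patterns and unnecessary for others. So even without the logarithm, degeneracy alone cannot determine the complexity.

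\subsection{Our Contributions}
We close the whole $\log(m+n)/\epsilon$ gap. The right parameter balances two options: a row or column can be read exactly with one matvec, or it can be left to a randomized estimator.

\begin{definition}[$\epsilon$-Degeneracy]\label{def:eps}
For a set $\cX$ of rows and columns, let $\bv S-\cX$ be the pattern left after deleting them. For $\epsilon\in(0,1]$, define
\[
\degen_\epsilon(\bv S)=\min_{\cX}\Big\{|\cX|+\frac{\degen(\bv S-\cX)}{\epsilon}\Big\},
\]
where a pattern with no ones has degeneracy $0$.
\end{definition}

\begin{theorem}[Upper Bound]\label{thm:upper}
For any $\bv S\in\{0,1\}^{m\times n}$, $\epsilon\in(0,1]$ and $\delta\in(0,1)$, a polynomial time algorithm makes $O(\degen_\epsilon(\bv S)\log(2/\delta))$ non-adaptive matvec queries to an arbitrary $\bv A$ and returns $\tilde{\bv B}$ with sparsity pattern $\bv S$ such that, with probability at least $1-\delta$,
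\[
\|\bv A-\tilde{\bv B}\|_F\le(1+\epsilon)\cdot\|\bv A-\bv S\circ\bv A\|_F .
\]
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for any $\bv S\in\{0,1\}^{m\times n}$ and $\epsilon,\gamma\in(0,1]$. Any algorithm, possibly adaptive and randomized, whose output meets the guarantee of Theorem~\ref{thm:upper} with probability at least $\gamma$ for every $\bv A$ makes at least $c\gamma^3\degen_\epsilon(\bv S)$ matvec queries in the worst case.
\end{theorem}

For constant success probability, the query complexity is therefore $\Theta(\degen_\epsilon(\bv S))$. In particular, there is no pattern and no accuracy for which adaptivity saves more than a constant factor. The main step toward Theorem~\ref{thm:upper} is the next result, which answers both of the questions above.

\begin{theorem}[Gaussian Queries]\label{thm:gauss}
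Let $d=\degen(\bv S)\ge1$. The guarantee of Theorem~\ref{thm:upper} can be met in polynomial time from the products of $\bv A$ and $\bv A^T$ with
\[
O\Big(\frac d\epsilon+\Big(d+\frac1\epsilon\Big)\log\frac2\delta\Big)
\]
independent standard Gaussian vectors.
\end{theorem}

\begin{remark}
Deleting a row or column lowers the degeneracy by at most one, so
\[
\degen(\bv S)\le\degen_\epsilon(\bv S)\le\degen(\bv S)/\epsilon .
\]
Deleting the rows with more than $\sqrt{\epsilon\,\nnz(\bv S)}$ ones gives $\degen_\epsilon(\bv S)\le2\sqrt{\nnz(\bv S)/\epsilon}$. Theorem~\ref{thm:upper} thus implies the earlier bounds in terms of row sparsity, total sparsity and degeneracy. Once $\epsilon\le1/\min(m,n)$, the parameter equals the least number of rows and columns that cover the ones of $\bv S$.
\end{remark}

\begin{remark}
The dependence on $\epsilon$ need not be constant or linear in $1/\epsilon$. If $\bv S$ is block diagonal with dense square blocks of sizes $n_1,n_2,\ldots$, then
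\[
\degen_\epsilon(\bv S)=\min_{D\in\{0,1,2,\ldots\}}\Big\{\sum_j\max(n_j-D,0)+D/\epsilon\Big\}.
\]
For the ``harmonic'' sizes $n_j=\lfloor s/j\rfloor$, $j\le s$, the sum is $\sum_{t=D+1}^s\lfloor s/t\rfloor$, and the complexity is $\Theta(s\log(2/\epsilon))$ for $\epsilon\ge1/s$. Table~\ref{tab:compare} compares this and two other examples with prior bounds.
\end{remark}

\begin{table}[t]
\centering
\begin{tabular}{l|c|c|c}
\textbf{Parameter} & $s$-banded & $s$-arrowhead & harmonic blocks\\
\hline
Row sparsity \cite{AmselChen} & $O(s/\epsilon)$ & $n$ & $O(s/\epsilon)$\\
Total sparsity \cite{AmselAvi,MR} & $O(\sqrt{ns/\epsilon})$ & $O(\sqrt{ns/\epsilon})$ & $O(s/\sqrt\epsilon)$\\
Degeneracy \cite{MR} & $O(s\log(n)/\epsilon)$ & $O(s\log(n)/\epsilon)$ & $O(s\log(n)/\epsilon)$\\
\hline
$\epsilon$-Degeneracy (this work) & $\Theta(s/\epsilon)$ & $\Theta(s+1/\epsilon)$ & $\Theta(s\log(2/\epsilon))$
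\end{tabular}
\caption{Query bounds for three $n\times n$ patterns. The $s$-arrowhead consists of the diagonal and the first $s$ rows and columns. We assume $n\ge2s/\epsilon$ for the first two patterns and $\epsilon\ge1/s$ for the third. The lower bound of \cite{MR} is $\Omega(s)$ in all three cases.}
\label{tab:compare}
\end{table}

\subsection{Paper Structure}
Section~\ref{sec:prelims} fixes notation and relates $\degen_\epsilon(\bv S)$ to a linear program. Section~\ref{sec:lower} turns a dual solution of that program into a hard input distribution, proving Theorem~\ref{thm:lower}. Section~\ref{sec:upper} proves Theorem~\ref{thm:gauss} and combines it with a rounded primal solution to obtain Theorem~\ref{thm:upper}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
\noindent\textbf{Vectors and Matrices.} Vectors and matrices are written in bold. We write $\|\cdot\|_2$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $\bv M^+$ for the pseudoinverse, and $\nnz(\bv M)$ for the number of non-zeros. Throughout,
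\[
\bv N=\bv A-\bv S\circ\bv A
\]
is the part of $\bv A$ off the pattern. Running times count arithmetic operations.

\medskip
\noindent\textbf{Lines and Edges.} A \emph{line} is a row or a column, and $\cV$ is the set of all $m+n$ lines. Two lines are \emph{opposite} if one is a row and the other is a column. For opposite lines $u,v$, both $M_{uv}$ and $M_{vu}$ denote the entry of $\bv M$ where they cross. We view $\bv S$ as a bipartite graph on $\cV$ with edge set $\cE=\{uv:S_{uv}=1\}$. Then $\degen(\bv S)\le d$ if and only if every subgraph has a vertex of degree at most $d$. Equivalently, $\cV$ has a total order in which each line has at most $d$ later neighbors. Repeatedly removing a vertex of minimum degree finds such a \emph{degeneracy order} \cite{MatulaBeck}.

\medskip
\noindent\textbf{Chi-Squared Moments.} For positive integers $k$ and $p$, we use the standard formulas
\begin{equation}\label{eq:chi}
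\E[(\chi^2_k)^p]=\prod_{j=0}^{p-1}(k+2j),\qquad
\E[(\chi^2_k)^{-p}]=\prod_{j=1}^{p}\frac1{k-2j}\quad\text{if }k>2p.
\end{equation}

\subsection{Problem Formulation}
A matvec query returns $\bv A\bv x$ or $\bv A^T\bv x$, with the vector and the side chosen by the algorithm. An algorithm is \emph{non-adaptive} if it fixes all of its queries before seeing any response.

\begin{problem}[Sparse Matrix Approximation]\label{prob}
Given $\bv S$, $\epsilon\in(0,1]$ and matvec access to $\bv A$, return $\tilde{\bv B}=\bv S\circ\tilde{\bv B}$ with $\|\bv A-\tilde{\bv B}\|_F\le(1+\epsilon)\|\bv N\|_F$.
\end{problem}

Any $\tilde{\bv B}$ with pattern $\bv S$ has $\|\bv A-\tilde{\bv B}\|_F^2=\|\bv N\|_F^2+\|\tilde{\bv B}-\bv S\circ\bv A\|_F^2$. Since $1+2\epsilon\le(1+\epsilon)^2\le1+3\epsilon$,
\begin{equation}\label{eq:equiv}
\|\tilde{\bv B}-\bv S\circ\bv A\|_F^2\le2\epsilon\|\bv N\|_F^2
\ \Longrightarrow\ \tilde{\bv B}\text{ is a solution}\ \Longrightarrow\
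\|\tilde{\bv B}-\bv S\circ\bv A\|_F^2\le3\epsilon\|\bv N\|_F^2 .
\end{equation}

\subsection{A Linear Program for \texorpdfstring{$\epsilon$}{epsilon}-Degeneracy}
Deleting vertices to reduce degeneracy or density has been studied in graph algorithms \cite{CCK,Demaine}. We use the orientation relaxation and threshold rounding of Chandrasekaran, Chekuri and Kulkarni \cite{CCK}, with the target density $D$ moved into the objective. Let $\Lambda$ be the optimal value of
\begin{equation}\label{eq:primal}
\begin{aligned}
\min_{x,z,D\ge0}\ \ \sum_{v\in\cV}x_v+\frac D\epsilon\quad\text{subject to}\quad
&x_u+x_v+z_{e,u}+z_{e,v}\ge1&&\text{for all }e=uv\in\cE,\\
&\textstyle\sum_{e\ni v}z_{e,v}\le D&&\text{for all }v\in\cV.
\end{aligned}
\end{equation}
By strong duality, there are non-negative numbers $(y_e)_{e\in\cE}$ and $(a_v)_{v\in\cV}$ with
\begin{equation}\label{eq:dual}
\sum_{e\in\cE}y_e=\Lambda,\qquad
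\mu_v:=\sum_{e\ni v}y_e\le1,\qquad
y_e\le a_v\ \text{ whenever }v\in e,\qquad
\sum_{v\in\cV}a_v\le\frac1\epsilon .
\end{equation}

\begin{lemma}\label{lem:lp}
We have $\Lambda\le\degen_\epsilon(\bv S)\le4\Lambda$. Moreover, a set $\cX$ with $|\cX|+\degen(\bv S-\cX)/\epsilon\le4\Lambda$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Given any $\cX$, let $x$ be its indicator vector and let $D=\degen(\bv S-\cX)$. For each edge $e$ of $\bv S-\cX$, set $z_{e,v}=1$ for the endpoint $v$ that comes first in a degeneracy order, and set all other $z$ variables to $0$. This is feasible, so $\Lambda\le\degen_\epsilon(\bv S)$.

Conversely, solve \eqref{eq:primal} and let $\cX=\{v:x_v\ge1/4\}$, so that $|\cX|\le4\sum_vx_v$. Every edge $e=uv$ of $\bv S-\cX$ has $z_{e,u}+z_{e,v}\ge1/2$. Hence any $k$ vertices outside $\cX$ span at most $2Dk$ edges, and one of them has at most $4D$ neighbors among the others. So $\degen(\bv S-\cX)\le4D$.
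\end{proof}

\section{Lower Bound for Sparse Matrix Approximation}\label{sec:lower}
Our hard input has independent Gaussian entries, scaled by row and column weights that come from \eqref{eq:dual}. Entries on the pattern get a much larger variance than their weights alone would give them. We show that, whichever queries are made, these entries keep a large total conditional variance. Tracking a conditional distribution through adaptive queries is a standard strategy \cite{AmselChen,BHSW,TWW}. What makes it tight for every pattern is the choice of weights.

We start with a bound for a single entry. For a sequence of queries to a matrix $\bv G$, let $\bv P\in\R^{m\times m}$ and $\bv Q\in\R^{n\times n}$ be the orthogonal projections onto the spans of the vectors multiplied by $\bv G^T$ and by $\bv G$, respectively. Define the \emph{leverage} of row $i$ as $\ell_i=P_{ii}$ and that of column $j$ as $\ell_j=Q_{jj}$. Leverages lie in $[0,1]$, and their sum over $\cV$ is at most the number of queries.

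\begin{lemma}\label{lem:posterior}
Let $\tau\ge1$, and let $\bv G$ have independent centered Gaussian entries, with variance $\tau$ on the ones of $\bv S$ and variance $1$ elsewhere. Let $\mathcal T$ be the transcript of a deterministic adaptive algorithm that makes a bounded number of queries to $\bv G$. Conditioned on $\mathcal T$, the matrix $\bv G$ is Gaussian, and every $ij\in\cE$ satisfies
\[
\Var(G_{ij}\mid\mathcal T)\ge\frac{(1-\ell_i)(1-\ell_j)}{\ell_i+\ell_j+1/\tau}.
\]
\end{lemma}
\begin{proof}
Let $\bv M\mapsto\bar{\bv M}$ divide each entry by the standard deviation of the corresponding entry of $\bv G$, so that $\bar{\bv G}$ is standard Gaussian. Given the earlier responses, each query reveals fixed linear functionals of $\bar{\bv G}$. Conditioning a standard Gaussian on an affine subspace on such functionals gives a standard Gaussian on the smaller affine subspace that they cut out. By induction, $\bar{\bv G}$ is Gaussian given $\mathcal T$, and its covariance is the orthogonal projection onto
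\[
\{\bar{\bv K}:\bv P\bv K=\bv0,\ \bv K\bv Q=\bv0\}.
\]
This projection dominates the projection onto any one direction in its range. Hence $\Var(G_{ij}\mid\mathcal T)\ge K_{ij}^2/\|\bar{\bv K}\|_F^2$ for every non-zero $\bv K$ with $\bv P\bv K=\bv0$ and $\bv K\bv Q=\bv0$.

Let $\kappa=(1-\ell_i)(1-\ell_j)$, which we may assume is positive. Take $\bv K=(\bv I-\bv P)\bv e_i\bv e_j^T(\bv I-\bv Q)$, where $\bv e_i,\bv e_j$ are standard basis vectors. Then $K_{ij}=\|\bv K\|_F^2=\kappa$. Entry $ij$ has variance $\tau$ and all others have variance at least $1$, so
\[
\|\bar{\bv K}\|_F^2\le(\kappa-\kappa^2)+\kappa^2/\tau\le\kappa\,(\ell_i+\ell_j+1/\tau).\qedhere
\]
\end{proof}

We also need a standard small ball estimate to pass from variance to failure probability.

\begin{lemma}\label{lem:ball}
Let $\bv g$ be a Gaussian vector with any mean, whose covariance has trace $\nu>0$. Then $\Pr[\|\bv g\|_2^2\le r]\le\sqrt{3r/\nu}$ for all $r>0$.
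\end{lemma}
\begin{proof}
A scalar Gaussian $g$ with mean $b$ and variance $\lambda$ has $\E[\exp(-g^2/(2r))]=(1+\lambda/r)^{-1/2}\exp(-b^2/(2r+2\lambda))$. If the covariance of $\bv g$ has eigenvalues $\lambda_k$, it follows that
\[
\E[\exp(-\|\bv g\|_2^2/(2r))]\le\prod_k(1+\lambda_k/r)^{-1/2}\le\sqrt{r/\nu}.
\]
Markov's inequality bounds the probability by $\exp(1/2)\sqrt{r/\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\bv S\ne\bv0$, so $\Lambda>0$ by Lemma~\ref{lem:lp}. Let $q=\gamma^3\Lambda/20000$, which need not be an integer. We give a distribution over $\bv A$ on which every deterministic algorithm with at most $q$ queries solves Problem~\ref{prob} with probability less than $\gamma$. Averaging over random seeds extends this to randomized algorithms, and the theorem then follows from $\Lambda\ge\degen_\epsilon(\bv S)/4$.

\medskip
\noindent\textbf{The distribution.} Take $y,a,\mu$ from \eqref{eq:dual}, and give each line the positive weight
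\[
b_v=\epsilon a_v+\frac{\mu_v}{2\Lambda}+\frac1{m+n}.
\]
Draw $\bv G$ as in Lemma~\ref{lem:posterior} with $\tau=1+m/q$, and set $A_{ij}=\sqrt{b_ib_j}\,G_{ij}$.

The weights have two useful properties. First, $\sum_v\mu_v=2\Lambda$, so $\sum_vb_v\le3$ and
\begin{equation}\label{eq:noise}
\E\|\bv N\|_F^2\le\Big(\sum_{\text{rows }i}b_i\Big)\Big(\sum_{\text{columns }j}b_j\Big)\le\frac94 .
\end{equation}
Second, every edge $uv$ has $b_ub_v\ge\epsilon a_u\mu_v/(2\Lambda)\ge\epsilon y_{uv}\mu_v/(2\Lambda)$. So for every line $v$ with $\mu_v>0$,
\begin{equation}\label{eq:load}
\sum_{u:\,uv\in\cE}\frac{y_{uv}^2}{b_ub_v}\le\frac{2\Lambda}{\epsilon}\sum_{u:\,uv\in\cE}\frac{y_{uv}}{\mu_v}=\frac{2\Lambda}\epsilon .
\end{equation}
If $\mu_v=0$, the left side is zero and the same bound holds.

\medskip
\noindent\textbf{The remaining variance.} The matrices $\bv A$ and $\bv G$ differ by known invertible diagonal scalings, so a query to one is equivalent to a query to the other. Fix a transcript $\mathcal T$, and let $\ell_v$ be the leverages of the equivalent queries to $\bv G$. Since $\sum_v\ell_v\le q$, at most $2q$ lines have leverage above $1/2$. Let $\cE'$ be the set of edges that avoid these lines. Because each $\mu_v\le1$,
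\[
\sum_{e\in\cE'}y_e\ge\Lambda-2q\ge\Lambda/2 .
\]
Write $L_{ij}=\ell_i+\ell_j+1/\tau$. We apply \eqref{eq:load} to each row $i$ with coefficient $\ell_i+1/\tau$ and to each column $j$ with coefficient $\ell_j$. This gives
\[
\sum_{ij\in\cE}\frac{y_{ij}^2L_{ij}}{b_ib_j}\le\frac{2\Lambda}\epsilon\Big(\sum_v\ell_v+\frac m\tau\Big)\le\frac{4\Lambda q}\epsilon .
\]
Lemma~\ref{lem:posterior} and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{eq:variance}
\sum_{ij\in\cE}\Var(A_{ij}\mid\mathcal T)
\ge\frac14\sum_{ij\in\cE'}\frac{b_ib_j}{L_{ij}}
\ge\frac14\cdot\frac{\big(\sum_{ij\in\cE'}y_{ij}\big)^2}{\sum_{ij\in\cE'}y_{ij}^2L_{ij}/(b_ib_j)}
\ge\frac{\epsilon\Lambda}{64q}.
\end{equation}

\medskip
\noindent\textbf{The success probability.} Let $r=27\epsilon/(2\gamma)$. By \eqref{eq:equiv}, success implies that $\|\bv N\|_F^2>9/(2\gamma)$ or $\|\tilde{\bv B}-\bv S\circ\bv A\|_F^2\le r$. The first event has probability at most $\gamma/2$ by \eqref{eq:noise}. Given $\mathcal T$, the output $\tilde{\bv B}$ is fixed and $\bv S\circ\bv A$ is Gaussian. By \eqref{eq:variance} and Lemma~\ref{lem:ball}, the second event has probability at most
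\[
\sqrt{3r\cdot\frac{64q}{\epsilon\Lambda}}=\sqrt{\frac{2592\,q}{\gamma\Lambda}}=0.36\,\gamma .
\]
The total is less than $\gamma$.
\end{proof}

\section{Query Optimal Sparse Matrix Approximation}\label{sec:upper}
Our starting point is the exact recovery algorithm of Musco and Ramesh \cite{MR}. It visits lines in degeneracy order, subtracts the entries already learned from a Gaussian sketch, and solves a least squares problem, as in \cite{AmselChen}, for the entries that remain. As they point out, the difficulty when $\bv N\neq\bv0$ is that the subtracted entries carry errors that depend on the sketch.

We handle this dependence with just \emph{two} independent sketches. All lines repeatedly re-solve their least squares problems in parallel, and successive sweeps use the sketches in the periodic order $\ldots,0,0,1,1,0,0,1,1,\ldots$. The final error is a sum over walks in the graph of $\bv S$, one for each route along which an entry of $\bv N$ can propagate. The terms of this sum are far from independent. However, the schedule makes walks of equal length that end at the same entry \emph{uncorrelated}, and that is enough.

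\subsection{Alternating Between Two Sketches}
Let $d=\degen(\bv S)\ge1$ and fix a degeneracy order $\prec$. Let $\Out(v)$ and $\In(v)$ be the sets of later and earlier neighbors of $v$, so $|\Out(v)|\le d$. Each edge can be written in exactly one way as $vw$ with $w\in\Out(v)$, and line $v$ is responsible for estimating it.

\begin{algorithm}[ht]
\caption{Alternating Substitution}\label{alg:main}
\begin{algorithmic}[1]
\Require Pattern $\bv S$ with degeneracy $d\ge1$, matvec access to $\bv A\in\R^{m\times n}$, integer $q\ge8d$.
\Ensure An estimate $\bv B$ of $\bv S\circ\bv A$ with sparsity pattern $\bv S$.
\For{$c\in\{0,1\}$}
\State For each line $u$, draw an independent standard Gaussian vector $\bv g_u^c\in\R^q$.
\State For each line $v$, obtain $\bv r_v^c=\sum_{u\text{ opposite to }v}A_{uv}\bv g_u^c$. \label{line:query}
\State For each line $v$, let $\bv H_v^c$ be the matrix with columns $\bv g_w^c$, $w\in\Out(v)$.
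\EndFor
\State Set $\bv B^{(0)}\gets\bv0$ and $T\gets m+n$.
\For{$t=1,\ldots,T$}
\State Set $c\gets c(t):=\lfloor t/2\rfloor\bmod2$ and $\bv B^{(t)}\gets\bv0$.
\For{each line $v$ with $\Out(v)\ne\emptyset$}
\State $\big(B^{(t)}_{vw}\big)_{w\in\Out(v)}\gets(\bv H_v^c)^+\Big(\bv r_v^c-\sum_{u\in\In(v)}B^{(t-1)}_{uv}\bv g_u^c\Big)$. \label{line:solve}
\EndFor
\EndFor
\State \Return $\bv B=\bv B^{(T)}$.
\end{algorithmic}
\end{algorithm}

To implement Line~\ref{line:query}, stack the vectors $\bv g_u^c$ of the columns $u$ into $\bv Z^c\in\R^{n\times q}$, and those of the rows into $\bv W^c\in\R^{m\times q}$. The vectors $\bv r_v^c$ are the rows of $\bv A\bv Z^c$ and $\bv A^T\bv W^c$. Algorithm~\ref{alg:main} therefore makes $4q$ queries, all of them independent standard Gaussian vectors.

\begin{lemma}\label{lem:main}
The output of Algorithm~\ref{alg:main} satisfies $\displaystyle\E\|\bv B-\bv S\circ\bv A\|_F^2\le\frac{16d}q\|\bv N\|_F^2$.
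\end{lemma}

To prove this, we first expand the error. Almost surely, every $\bv H_v^c$ has full column rank. The row of $(\bv H_v^c)^+$ indexed by $w\in\Out(v)$ is then
\begin{equation}\label{eq:h}
\bv h_{v,w}^c=\frac{\bv\Pi_{v,w}^c\bv g_w^c}{\|\bv\Pi_{v,w}^c\bv g_w^c\|_2^2},
\end{equation}
where $\bv\Pi_{v,w}^c$ projects onto the orthogonal complement of $\{\bv g_{w'}^c:w'\in\Out(v),\,w'\ne w\}$. Indeed, this vector lies in the column span of $\bv H_v^c$, has inner product $1$ with $\bv g_w^c$, and is orthogonal to the other columns.

Let $\bv\Delta^{(t)}=\bv B^{(t)}-\bv S\circ\bv A$. Splitting the sum that defines $\bv r_v^c$ into $\Out(v)$, $\In(v)$ and the non-neighbors of $v$, we see from Line~\ref{line:solve} that for $w\in\Out(v)$ and $c=c(t)$,
\begin{equation}\label{eq:recursion}
\Delta^{(t)}_{vw}=\sum_{u:\,S_{uv}=0}N_{uv}\langle\bv g_u^c,\bv h_{v,w}^c\rangle-\sum_{u\in\In(v)}\Delta^{(t-1)}_{uv}\langle\bv g_u^c,\bv h_{v,w}^c\rangle .
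\end{equation}

For $1\le k\le T$, a \emph{$k$-walk} is a sequence of lines $\pi=(v_0,v_1,\ldots,v_{k+1})$ such that $v_0$ and $v_1$ are opposite, $S_{v_0v_1}=0$, and $v_{i+1}\in\Out(v_i)$ for $1\le i\le k$. Thus $v_1\prec v_2\prec\cdots\prec v_{k+1}$. The line $v_0$ can lie anywhere in the order and can reappear later in the walk, but $v_0\ne v_2$ because $S_{v_1v_2}=1$. We say that $\pi$ \emph{ends at} $(v_k,v_{k+1})$, and we define its weight as
\[
\omega(\pi)=\prod_{i=1}^k\big\langle\bv g_{v_{i-1}}^{c_i},\bv h_{v_i,v_{i+1}}^{c_i}\big\rangle,\qquad\text{where }c_i=c(T-k+i).
\]
The only property of the schedule that we use is
\begin{equation}\label{eq:schedule}
c_{i+2}\ne c_i .
\end{equation}

Now unroll \eqref{eq:recursion} from $t=T$. A term involving $\bv\Delta^{(0)}$ would require an increasing sequence of $T+2$ lines, and there are only $T$ lines. Hence
\begin{equation}\label{eq:expansion}
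\bv\Delta^{(T)}=\sum_{k=1}^T(-1)^{k-1}\bv F^{(k)},\qquad
F^{(k)}_{vw}=\sum_{k\text{-walks }\pi\text{ ending at }(v,w)}N_{v_0v_1}\,\omega(\pi)\quad\text{for }w\in\Out(v),
\end{equation}
where $\bv F^{(k)}$ is zero off the pattern. The next two lemmas control the second moments of these sums.

\begin{lemma}\label{lem:single}
Every $k$-walk $\pi$ has $\E[\omega(\pi)^2]\le(2/q)^k$.
\end{lemma}
\begin{proof}
Write $\bv g_u^c=\rho_u^c\bth_u^c$, where $\rho_u^c=\|\bv g_u^c\|_2$ and $\bth_u^c$ is uniform on the unit sphere. All of these lengths and directions are independent, and the projections in \eqref{eq:h} depend only on the directions. With $\bv\Pi_i=\bv\Pi^{c_i}_{v_i,v_{i+1}}$, we get
\begin{equation}\label{eq:split}
\E[\omega(\pi)^2]=\E\bigg[\prod_{i=1}^k\Big(\frac{\rho^{c_i}_{v_{i-1}}}{\rho^{c_i}_{v_{i+1}}}\Big)^2\bigg]\cdot\E\bigg[\prod_{i=1}^k\phi_i^2\bigg],
\qquad
\phi_i=\frac{\langle\bth^{c_i}_{v_{i-1}},\bv\Pi_i\bth^{c_i}_{v_{i+1}}\rangle}{\|\bv\Pi_i\bth^{c_i}_{v_{i+1}}\|_2^2}.
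\end{equation}

Consider the lengths first. The lines $v_1,\ldots,v_{k+1}$ are distinct. Each $v_j$ with $j\geq1$ contributes at most one numerator, with superscript $c_{j+1}$, and at most one denominator, with superscript $c_{j-1}$. By \eqref{eq:schedule}, the $2k-1$ lengths other than $\rho_{v_0}^{c_1}$ are therefore distinct variables. By \eqref{eq:chi}, $\E[\rho^2]=q$, $\E[\rho^{-2}]=1/(q-2)$ and $\E[\rho^4]=q(q+2)$. If $\rho_{v_0}^{c_1}$ is distinct from the others, the first expectation in \eqref{eq:split} is $(q/(q-2))^k$. If it coincides with another numerator, this value is multiplied by $(q+2)/q$. If it coincides with a denominator, the value is multiplied by $(q-2)/q$. In every case, the expectation is at most $(1+2/q)(q/(q-2))^k$.

Now consider the directions. Let $\bv\Pi$ be a fixed orthogonal projection of rank $r\ge q-d+1$, let $\bv x$ be a fixed unit vector, and let $\bth$ be uniform on the sphere. The direction of $\bv\Pi\bth$ is uniform in the range of $\bv\Pi$ and independent of its length. Also $\E\|\bv\Pi\bth\|_2^{-2}=(q-2)/(r-2)$, by \eqref{eq:chi} applied to $\|\bv\Pi\bv g\|_2^2=\rho^2\|\bv\Pi\bth\|_2^2$. Hence
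\begin{equation}\label{eq:step}
\E\bigg[\frac{\langle\bv x,\bv\Pi\bth\rangle^2}{\|\bv\Pi\bth\|_2^4}\bigg]=\frac{\|\bv\Pi\bv x\|_2^2}r\cdot\frac{q-2}{r-2}\le\frac{q-2}{(q-d)^2-1}=:\eta .
\end{equation}

Fix $i$ and let $\bth=\bth^{c_i}_{v_{i+1}}$. We claim that no $\phi_j$ with $j>i$ involves $\bth$. The factor $\phi_j$ involves only $\bth^{c_j}_{v_{j-1}}$ and the vectors $\bth_w^{c_j}$ with $w\in\Out(v_j)$. Each such $w$ satisfies $w\succ v_j\succeq v_{i+1}$. Moreover, $v_{j-1}=v_{i+1}$ only when $j=i+2$, and then $c_j\ne c_i$. This proves the claim. Within $\phi_i$, the projection $\bv\Pi_i$ does not involve $\bth$, and $v_{i-1}\ne v_{i+1}$. We can thus condition on every direction except $\bth$ and apply \eqref{eq:step} to obtain
\[
\E\Big[\prod_{j\ge i}\phi_j^2\Big]\le\eta\cdot\E\Big[\prod_{j>i}\phi_j^2\Big].
\]
Doing so for $i=1,\ldots,k$ bounds the second expectation in \eqref{eq:split} by $\eta^k$.

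Finally, $q\ge8d\ge8$ implies $(q-d)^2-1\ge3q^2/4$. Therefore
\[
\E[\omega(\pi)^2]\le\Big(1+\frac2q\Big)\Big(\frac q{(q-d)^2-1}\Big)^k\le\frac54\Big(\frac4{3q}\Big)^k\le\Big(\frac2q\Big)^k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:orth}
If $\pi\ne\pi'$ are $k$-walks that end at the same pair, then $\E[\omega(\pi)\omega(\pi')]=0$.
\end{lemma}
\begin{proof}
The expectation exists by Lemma~\ref{lem:single}. Choose any signs $s_u^c\in\{\pm1\}$ and replace each $\bv g_u^c$ by $s_u^c\bv g_u^c$. This preserves the joint distribution of the vectors and leaves every projection $\bv\Pi^c_{v,w}$ unchanged. It therefore multiplies $\bv h^c_{v,w}$ by $s_w^c$, and $\omega(\pi)$ by
\[
\sigma_\pi(s)=\prod_{i=1}^ks^{c_i}_{v_{i-1}}s^{c_i}_{v_{i+1}} .
\]
If $\sigma_\pi(s)\ne\sigma_{\pi'}(s)$ for some $s$, then $\E[\omega(\pi)\omega(\pi')]$ equals its own negative. So it suffices to show that the function $\sigma_\pi$, together with $k$, $v_k$ and $v_{k+1}$, determines $\pi$.

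First restrict to signs with $s_u^0=s_u^1=s_u$ for all $u$. The product telescopes to $s_{v_0}s_{v_1}s_{v_k}s_{v_{k+1}}$. Since $v_k$ and $v_{k+1}$ are known and $v_0\ne v_1$, this determines the set $\{v_0,v_1\}$. A walk alternates between rows and columns, so $k$ and $v_k$ tell us which of the two is $v_1$. If $k\le2$, we now know the entire walk.

If $k\ge3$, regroup the product and use \eqref{eq:schedule}:
\[
\sigma_\pi(s)=s^{c_1}_{v_0}s^{c_2}_{v_1}s^{c_{k-1}}_{v_k}s^{c_k}_{v_{k+1}}\prod_{j=2}^{k-1}s^{c_{j-1}}_{v_j}s^{c_{j+1}}_{v_j}
=s^{c_1}_{v_0}s^{c_2}_{v_1}s^{c_{k-1}}_{v_k}s^{c_k}_{v_{k+1}}\prod_{j=2}^{k-1}s^0_{v_j}s^1_{v_j}.
\]
The first four factors are known and can be divided out. What remains is a product of distinct variables, so it determines the set $\{v_2,\ldots,v_{k-1}\}$. These lines appear in the walk in increasing order, so $\pi$ is determined.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
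Each entry of $\bv N$ starts at most $2d^k$ of the $k$-walks: there are two choices for which of its lines is $v_1$, and at most $d$ choices for each later line. By Lemmas~\ref{lem:single} and~\ref{lem:orth},
\[
\E\|\bv F^{(k)}\|_F^2=\sum_{k\text{-walks }\pi}N_{v_0v_1}^2\,\E[\omega(\pi)^2]\le2\beta^k\|\bv N\|_F^2,\qquad\text{where }\beta=\frac{2d}q\le\frac14 .
\]
Applying Minkowski's inequality to \eqref{eq:expansion} gives
\[
\big(\E\|\bv\Delta^{(T)}\|_F^2\big)^{1/2}\le\sqrt2\,\|\bv N\|_F\sum_{k\ge1}\beta^{k/2}\le2\sqrt{2\beta}\,\|\bv N\|_F .
\]
Squaring proves the lemma.
\end{proof}

\subsection{Proofs of the Upper Bounds}
By Markov's inequality and \eqref{eq:equiv}, one run of Algorithm~\ref{alg:main} with $q=\lceil24d/\epsilon\rceil$ already solves Problem~\ref{prob} with probability at least $2/3$. To get the stated dependence on $\delta$, we apply the high-dimensional median trick (see \cite{AmselChen}) at constant accuracy only. We then refine once with a new sketch, in the spirit of iterative sketching \cite{PW}.

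\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Run Algorithm~\ref{alg:main} independently $J=\lceil8\ln(2/\delta)\rceil$ times with $q=576d$. Call an output \emph{good} if it is within Frobenius distance $\|\bv N\|_F/3$ of $\bv S\circ\bv A$. By Lemma~\ref{lem:main} and Markov's inequality, each output is good with probability at least $3/4$. By Hoeffding's inequality, more than half are good except with probability $\exp(-J/8)\le\delta/2$. Suppose that this is the case.

For each output, compute the smallest radius of a ball centered at it that contains more than half of the outputs, and let $\bv B$ be the output with the least radius. That radius is at most $2\|\bv N\|_F/3$, and the ball contains a good output. So $\|\bv B-\bv S\circ\bv A\|_F\le\|\bv N\|_F$, which gives $\|\bv A-\bv B\|_F^2\le2\|\bv N\|_F^2$.

Condition on such a $\bv B$. Let $p=\lceil\ln(2/\delta)\rceil$ and $q'=\lceil7(d+2p)/\epsilon\rceil$. Draw new Gaussian vectors $\bv g_u\in\R^{q'}$ and make the $2q'$ corresponding queries. Obtain $\tilde{\bv B}$ from one sweep of Line~\ref{line:solve} with these vectors, using $\bv B$ as the previous iterate. If $d_v=|\Out(v)|\ge1$, the error in the entries estimated by $v$ is
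\[
\bv H_v^+\sum_{u\notin\Out(v)}(\bv A-\bv B)_{uv}\,\bv g_u ,
\]
where $u$ ranges over lines opposite to $v$. The sum is independent of $\bv H_v$ and has distribution $\mathcal N(\bv0,\alpha_v\bv I)$, where $\alpha_v$ is at most the squared norm of line $v$ of $\bv A-\bv B$. In particular, $\sum_v\alpha_v\le4\|\bv N\|_F^2$.

The squared norm of this error is distributed as $\alpha_v\,\bv z^T(\bv H_v^T\bv H_v)^{-1}\bv z$, for an independent standard Gaussian $\bv z\in\R^{d_v}$. By \eqref{eq:h}, a diagonal entry of $(\bv H_v^T\bv H_v)^{-1}$ equals $\|\bv h_{v,w}\|_2^2\sim1/\chi^2_{q'-d_v+1}$. By rotation invariance, the squared norm is thus distributed as $\alpha_v\chi^2_{d_v}/\chi^2_{q'-d_v+1}$, with independent numerator and denominator. Using \eqref{eq:chi}, and Minkowski's inequality to sum over $v$, we obtain
\[
\Big(\E\|\tilde{\bv B}-\bv S\circ\bv A\|_F^{2p}\Big)^{1/p}\le\sum_v\alpha_v\cdot\frac{d+2p}{q'-d-2p}\le\frac{2\epsilon}3\|\bv N\|_F^2 .
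\]
So $\|\tilde{\bv B}-\bv S\circ\bv A\|_F^2\le2\epsilon\|\bv N\|_F^2$ except with probability $3^{-p}\le\delta/2$. By \eqref{eq:equiv} and a union bound, $\tilde{\bv B}$ solves Problem~\ref{prob} with probability at least $1-\delta$.

The number of queries is $4qJ+2q'=O(d/\epsilon+(d+1/\epsilon)\log(2/\delta))$, and all of them can be drawn in advance. If this number exceeds $n$, we instead recover $\bv A$ exactly from $n$ Gaussian queries. The running time is therefore polynomial in $m$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Use Lemma~\ref{lem:lp} to find $\cX$ such that $d=\degen(\bv S-\cX)$ satisfies $|\cX|+d/\epsilon\le4\,\degen_\epsilon(\bv S)$. Read the lines of $\bv A$ in $\cX$ with $|\cX|$ standard basis queries, and copy their entries on the pattern into $\tilde{\bv B}$. If $d=0$, this gives $\tilde{\bv B}=\bv S\circ\bv A$.

Otherwise, let $\bv A'$ be $\bv A$ with the lines in $\cX$ deleted. A matvec with $\bv A'$ or its transpose takes one matvec with $\bv A$ or $\bv A^T$, after padding the query with zeros. Fill in the rest of $\tilde{\bv B}$ by running the algorithm of Theorem~\ref{thm:gauss} on $\bv A'$ and $\bv S-\cX$. The off-pattern part of $\bv A'$ is a submatrix of $\bv N$. So, by the preceding proof, $\|\tilde{\bv B}-\bv S\circ\bv A\|_F^2\le2\epsilon\|\bv N\|_F^2$ with probability at least $1-\delta$, and \eqref{eq:equiv} applies. All queries are non-adaptive. Since $d\ge1$, their number is
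\[
|\cX|+O\Big(\frac d\epsilon\log\frac2\delta\Big)=O\Big(\degen_\epsilon(\bv S)\log\frac2\delta\Big).\qedhere
\]
\end{proof}

\section{Conclusion and Future Directions}
For constant success probability, the matvec complexity of fixed-sparsity approximation is $\Theta(\degen_\epsilon(\bv S))$, and a single linear program supplies both an optimal query strategy and a hard input distribution. We have not optimized the constants, and we do not know the optimal dependence on a small failure probability $\delta$. For example, do $O((d+\log(1/\delta))/\epsilon)$ Gaussian queries suffice in Theorem~\ref{thm:gauss}? It would also be interesting to know whether Lemma~\ref{lem:main} holds with one sketch in place of two.

The question in \cite{MR} of a similar characterization for all linearly parameterized families is not settled here. Our upper bound relies on a degeneracy order, which has no obvious analogue in that setting.

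\end{document}
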